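\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conject}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Flat bands in affine Weyl groups]{Flat bands, affine roots, and the Cayley graphs of affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Weyl groups, root systems, Cayley graphs, flat bands, unique continuation, absolutely continuous spectrum}
\subjclass[2020]{Primary 20F55; secondary 05C50; 17B22; 47B39}

\begin{document}

\begin{abstract}
We show in this article that the Cayley graph of an irreducible affine Weyl group has no flat band. Our first main result is stronger: whatever the potential, a Schr\"odinger operator on this graph has no finitely supported eigenfunction. It follows that all periodic Schr\"odinger operators on it have purely absolutely continuous spectrum.

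The proof is an induction on the rank, in which the generators acquire positive weights. Our second main result extends the first to arbitrary positive weights in every type except $\tilde E_8$, where we obtain generic weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be an irreducible affine Coxeter system. Its Cayley graph is the adjacency graph of the alcoves of a Euclidean reflection arrangement, and is periodic under the translations in $W$. For instance, type $\tilde A_2$ gives the honeycomb lattice and type $\tilde A_3$ gives the edge graph of Kelvin's tiling by truncated octahedra. The \emph{adjacency operator} is defined by
$$(Af)(w)=\sum_{s\in S}f(ws).$$
A \emph{flat band} of a periodic operator is an eigenvalue of this operator on $\ell^2(W)$. Here is our first main result.

\begin{thm}\label{thm:Main1}
Let $(W,S)$ be an irreducible affine Coxeter system and let $q:W\to\mathbb C$ be any function. If $f:W\to\mathbb C$ has finite support and $(A+q)f=0$, then $f=0$.
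\end{thm}

A periodic self-adjoint operator of finite range on a $\Z^n$-periodic graph has no singular continuous spectrum, and each of its eigenvalues has a finitely supported eigenfunction; see \cite{Ku91,HN09,SY23}. Theorem~\ref{thm:Main1} therefore has the following consequence.

\begin{cor}\label{cor:Main1}
If $q$ is real and invariant under a subgroup of finite index of $W$, then $A+q$ has purely absolutely continuous spectrum on $\ell^2(W)$. In particular, the Cayley graph of $(W,S)$ has no flat band.
\end{cor}

Periodic Schr\"odinger operators on Euclidean space have no eigenvalues, by a theorem of L.~Thomas~\cite{Th73}. On graphs this fails, as the kagome lattice shows, and it is a long-standing problem to decide which periodic graphs have flat bands; see~\cite{SY23}. M.~Faust and I.~Kachkovskiy~\cite{FK25} exclude them for generic potentials, which leaves open the case of any given operator, such as $A$. For specific graphs, much of what is known concerns the plane. N.~Peyerimhoff and M.~T\"aufer~\cite{PT21} settle the Archimedean tilings, which include our graphs in types $\tilde A_2$, $\tilde C_2$ and $\tilde G_2$, and weights are added in~\cite{KTW24}. Finitely supported eigenfunctions are excluded in~\cite{KLPS06} for planar tessellations of nonpositive corner curvature, and A.~Nachmias~\cite{Na26} excludes $\ell^2$-eigenfunctions for regular hyperbolic tilings. We know of no earlier solution for affine Weyl groups of arbitrary type and rank.

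As in Thomas's argument, we keep only the leading part of $A$ in a given direction; this is a \emph{raising operator}, see \S\ref{se:Raising}. If every alcove has exactly one edge going up and one going down, we are done; compare the monotone labellings of~\cite{BSV17}. We find such a direction only in types $\tilde A_n$ and $\tilde C_n$. In the other types the raising operator in our direction has a kernel. We show in \S\ref{se:Descent} that the next term of $A$ induces on this kernel the raising operator of an affine Weyl group of smaller rank, with new positive weights. Positivity comes from the linear relation among the simple affine roots.

Weights are thus forced on us. For $a=(a_s)_{s\in S}$, write $(A_af)(w)=\sum_s a_sf(ws)$.

\begin{conject}\label{conj:1}
Theorem~\ref{thm:Main1} holds for $A_a$ whenever all the $a_s$ are positive.
\end{conject}

The closest result that we know is due to T.~Lam and M.~Shimozono~\cite{LS07}. Their dual graded graphs show that the up operator of the weak order is injective when the weights are the coefficients of the null root. These coefficients can be taken all equal only in types $\tilde A_n$ and $\tilde C_n$. Our second main result proves the conjecture in all types but one.

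\begin{thm}\label{thm:Main2}
Conjecture~\ref{conj:1} is true if $(W,S)$ is not of type $\tilde E_8$. In type $\tilde E_8$, it is true for all $a$ outside a proper algebraic subset of $\R^S$ that does not contain $(1,\dots,1)$.
\end{thm}

The first assertion is proved in \S\ref{se:Types}. In type $\tilde E_8$ the induction produces quadratic operators, which we handle in \S\ref{se:E8} by an explicit computation with matrices of size at most four. We do not know how to treat all positive weights in that type.

\section{Alcoves and raising operators}\label{se:Raising}

\subsection{Affine roots}
Fix an irreducible reduced crystallographic root system $\Phi$ in a Euclidean space $V$ of dimension $n$, with Weyl group $W_0$ and coroot lattice $Q^\vee$. The \emph{affine roots} are the functions $v\mapsto(\alpha,v)+k$ with $\alpha\in\Phi$ and $k\in\Z$. Their zero sets are the \emph{walls}, and the reflections in the walls generate $W=Q^\vee\rtimes W_0$. We write $\bar w\in W_0$ for the linear part of $w\in W$. General references are \cite{Bo68,Hu90}.

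Let $C$ be the fundamental alcove. For $s\in S$, let $\alpha_s$ be the affine root that is positive on $C$ and vanishes on the wall of $s$, and let $\gamma_s\in\Phi$ be its gradient. There are positive integers $m_s$ such that
\begin{equation}\label{eq:null}
\sum_{s\in S}m_s\alpha_s=1,
\end{equation}
and $\sum m_s\gamma_s=0$ is, up to a scalar, the only linear relation among the $\gamma_s$. The affine root $w\alpha_s$ has gradient $\bar w\gamma_s$, is positive on $wC$, and vanishes on the wall between $wC$ and $wsC$.

\subsection{Raising operators}
Let $\xi\in V$ and put $\mu(w)=\bar w^{-1}\xi$. We call a pair $(w,s)$ \emph{rising}, \emph{level} or \emph{falling} for $\xi$ if $(\mu(w),\gamma_s)$ is respectively negative, zero or positive. The \emph{height} $h_\xi(w)$ is the number of rising steps minus the number of falling steps along a path from $e$ to $w$. It is a signed count of the walls that separate $C$ from $wC$, so it does not depend on the path. For $\xi$ orthogonal to no root, it is Lusztig's generic length~\cite{Lu80}.

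We identify a finitely supported real function $f$ with $\sum f(w)w\in\R[W]$. Choose $\eta\in V$ orthogonal to no root, and define operators $u_s$ on $\R[W]$ by $u_s(w)=ws$ if $(w,s)$ is rising for $\eta$, and $u_s(w)=0$ otherwise. Then $u_s^2=0$, and $u_su_t=u_tu_s$ if $st=ts$.

\begin{defi}
A noncommutative polynomial in the $u_s$ is \emph{regular} if it is injective on $\R[W]$. The \emph{raising operator} with weights $a$ is $U_a=\sum_sa_su_s$.
\end{defi}

The $u_s$ depend only on the Weyl chamber of $\eta$, and left multiplication by $g\in W_0$ turns $\eta$ into $g\eta$. So regularity does not depend on $\eta$. Moreover, the $u_s$ commute with left translations, so a polynomial in them is a square matrix over the domain $\R[Q^\vee]$. It is regular if and only if its determinant is nonzero. This has two consequences:
\begin{enumerate}
\item[(R1)] the weights $a$ for which $U_a$ is not regular form an algebraic subset of $\R^S$;
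\item[(R2)] regularity is preserved when all monomials are reversed, because the transpose of $u_s$ is the operator $u_s$ attached to $-\eta$.
\end{enumerate}

\begin{prop}\label{prop:Top}
If $U_a$ is regular, then the conclusion of Theorem~\ref{thm:Main1} holds for $A_a$.
\end{prop}
\begin{proof}
Suppose $f\neq0$, and let $f_k$ be its component of largest height $k$ with respect to $h_\eta$. The component of $(A_a+q)f$ of height $k+1$ is $U_af_k$, which is nonzero.
\end{proof}

\subsection{Prisms and orbit graphs}\label{sse:Prism}
Assume now that $\xi\neq0$ and that $\Phi'=\Phi\cap\xi^\perp$ is irreducible of rank $n-1$. The reflections in the walls parallel to $\xi$ generate the affine Weyl group $W'$ of $\Phi'$. Its chamber containing $C$ is a prism with axis $\R\xi$. Let $\alpha'_r$, $r\in S'$, be the corresponding simple affine roots. Let $X$ be the set of $x\in W$ such that $xC$ lies in the prism, and put $X_k=\{x\in X\mid h_\xi(x)=k\}$.

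Each $w\in W$ is uniquely a product $gx$ with $g\in W'$ and $x\in X$, so $\R[W]=\R[W']\otimes\R[X]$. Let $x\in X$. If $(x,s)$ is not level, then $xs\in X$. If $(x,s)$ is level, then $x\alpha_s=\alpha'_r$ and $xs=rx$ for some $r\in S'$; we then say that \emph{$s$ represents $r$ at $x$}.

\begin{lem}\label{lem:Inj}
We have $h_\xi(gx)=h_\xi(x)$ for $g\in W'$, and $\mu$ is injective on each $X_k$.
\end{lem}
\begin{proof}
Let $G=\{g\in W\mid\bar g\xi=\xi\}$. Left multiplication by $g\in G$ preserves the three kinds of pairs, so it shifts $h_\xi$ by a constant $\chi(g)$. The homomorphism $\chi:G\to\Z$ vanishes on reflections, hence on $W'$.

The stabilizer of $\xi$ in $W_0$ is the Weyl group of $\Phi'$, which lies in $W'$. The value of $\chi$ on the translation by $\lambda$ is $(\sigma,\lambda)$, where $\sigma$ is the sum of the roots $\alpha$ with $(\alpha,\xi)>0$. This $\sigma$ is fixed by the Weyl group of $\Phi'$, so it is a positive multiple of $\xi$. Since $Q^\vee\cap\xi^\perp$ is the coroot lattice of $\Phi'$, we get $\ker\chi=W'$. If $x,y\in X_k$ and $\mu(x)=\mu(y)$, then $yx^{-1}\in\ker\chi$, and therefore $x=y$.
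\end{proof}

Take $\eta=\xi+\varepsilon\eta'$, where $\eta'\in\xi^\perp$ is orthogonal to no root of $\Phi'$ and $\varepsilon>0$ is small. Let $u'_r$ be the operators on $\R[W']$ attached to $\eta'$. Then
\begin{equation}\label{eq:split}
u_s(g\otimes x)=\begin{cases}g\otimes xs&\text{if $(x,s)$ is rising for $\xi$,}\\ u'_r(g)\otimes x&\text{if $s$ represents $r$ at $x$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
From now on, heights and the three kinds of pairs refer to $\xi$. We denote by $E$ the operator on $\R[X]$ that sends $x$ to $\sum a_sxs$, the sum being over the $s$ such that $(x,s)$ is rising.

The \emph{orbit graph} of $\xi$ has vertex set $O=W_0\xi$, with an arrow $v\to\bar sv$ labelled $s$ whenever $(v,\gamma_s)<0$. Such graphs occur in Lam's work on reduced random walks~\cite{La15}. Every vertex has an outgoing arrow, by~\eqref{eq:null}. Let $\bar E$ be the operator on $\R[O]$ that sends $v$ to $\sum a_s\bar sv$, the sum being over the outgoing arrows.

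We shall always split $O$ into cyclically ordered \emph{classes} $O_j$ such that the arrows go from $O_j$ to $O_{j+1}$. Then $\mu$ embeds each $X_k$ in a class, and it intertwines $E$ with $\bar E$ and $E^T$ with $\bar E^T$. If $f\in\R[W]$ is nonzero and has largest height $k$, we call the class containing $\mu(X_k)$ the \emph{top class} of $f$.

\section{Descent to smaller rank}\label{se:Descent}

We keep the setting of \S\ref{sse:Prism}, with positive weights $a$.

\subsection{Good classes}
\begin{defi}
A class $O_j$ is \emph{square} if the labels of two arrows commute whenever these arrows have a common tail in $O_{j-1}$ or a common head in $O_{j+1}$. It is \emph{good} if $\bar E$ is injective on $\R[O_j]$, or if the following conditions hold:
\begin{enumerate}
\item $O_j$ is square;
\item the kernel of $\bar E$ on $\R[O_j]$ is a line $\R\kappa$;
\item there is $\kappa^*\in\R[O_j]$, having the same sign as $\kappa$ at every vertex, such that $\bar E^T\kappa^*=0$.
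\end{enumerate}
\end{defi}

\begin{ex}[Zigzags]\label{ex:Zigzag}
Call $O_j=\{v_0,\dots,v_p\}$ a \emph{zigzag} if $O_{j-1}=\{b_1,\dots,b_p\}$, $O_{j+1}=\{c_1,\dots,c_p\}$, and the arrows between these classes are
$$b_i\xrightarrow{t_i}v_{i-1}\xrightarrow{s_i}c_i,\qquad b_i\xrightarrow{s_i}v_i\xrightarrow{t_i}c_i\qquad(1\le i\le p),$$
where $s_i$ and $t_i$ commute. A zigzag is good, since the kernels of $\bar E$ and $\bar E^T$ are both spanned by vectors with alternating signs.
\end{ex}

\begin{ex}[Triangular classes]
Call $O_j$ \emph{triangular} if its vertices can be ordered so that each has an out-neighbour that is not an out-neighbour of a later one. Then $\bar E$ is injective on $\R[O_j]$, so $O_j$ is good.
\end{ex}

\subsection{The induced weights}
\begin{prop}\label{prop:Descent}
Suppose that $U_af=0$, where $f\neq0$ has a good top class. Then there are positive weights $a'$ on $S'$ such that $\sum_ra'_ru'_r$ is not regular.
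\end{prop}

The proof uses the following lemma. Its first step is a commutation argument for up and down operators, of the kind used in \cite{Pr82,LS07}.

\begin{lem}\label{lem:Touch}
Suppose that $\mu(X_k)$ lies in a square class. Let $\kappa,\kappa^*\in\R[X_k]$ satisfy $E\kappa=E^T\kappa^*=0$, and assume that the function $\nu=\kappa\kappa^*$ is nonnegative and nonzero. Then every $r\in S'$ is represented at some point of the support of $\nu$.
\end{lem}
\begin{proof}
Fix $s\in S$ and an affine root $\beta$ that decreases in the direction $\xi$. Define $F$ on $\R[X]$ by $Fy=ys$ if $y\alpha_s=-\beta$, and $Fy=0$ otherwise.

Let $x\in X_k$ and $t\neq s$. If $t$ contributes a term $a_txts$ to $FEx$, then $(xt,s)$ and $(xt,t)$ are both falling. So $s$ and $t$ commute, and $t$ contributes the same term to $EFx$. The converse holds in the same way, using the rising pairs $(xs,s)$ and $(xs,t)$. Only the terms with $t=s$ remain. Hence $(FE-EF)x$ equals $a_sx$ if $x\alpha_s=\beta$, equals $-a_sx$ if $x\alpha_s=-\beta$, and is zero otherwise. Since $\langle\kappa^*,(FE-EF)\kappa\rangle=0$, we obtain
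$$\sum_{x\alpha_s=\beta}\nu(x)=\sum_{x\alpha_s=-\beta}\nu(x).$$
Now apply each $x\in X_k$ to~\eqref{eq:null}, multiply by $\nu(x)$, and add. The pairs that are not level cancel, so
$$\sum_x\nu(x)=\sum_{r\in S'}c_r\alpha'_r,\qquad\text{where}\quad c_r=\sum_{(x,s):\,x\alpha_s=\alpha'_r}m_s\nu(x)\geq0.$$
The left side is a positive constant. So $(c_r)$ is a nonzero linear relation among the gradients of the $\alpha'_r$. As $\Phi'$ is irreducible, all the $c_r$ are positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Descent}]
Write $f=f_k+f_{k-1}+\cdots$ according to height, with $f_k\neq0$. By~\eqref{eq:split}, the component of $U_af$ of height $k+1$ is $(1\otimes E)f_k$. So $\bar E$ is not injective on the top class, and $f_k=g\otimes\kappa$ with $g\neq0$. Here we regard $\kappa$, and $\kappa^*$ which has the same support, as elements of $\R[X_k]$. By Lemma~\ref{lem:Inj}, $E^T\kappa^*=0$.

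Pair the component of $U_af$ of height $k$ with $\kappa^*$. The term $(1\otimes E)f_{k-1}$ disappears, leaving
$$\sum_{r\in S'}a'_ru'_rg=0,\qquad a'_r=\sum_{(x,s):\,x\alpha_s=\alpha'_r}a_s\kappa(x)\kappa^*(x).$$
The $a'_r$ are positive by Lemma~\ref{lem:Touch}.
\end{proof}

\section{Types other than $\tilde E_8$}\label{se:Types}

By Proposition~\ref{prop:Top}, the first assertion of Theorem~\ref{thm:Main2} follows from the next statement.

\begin{thm}\label{thm:Reg}
If $\Phi$ is not of type $E_8$, then $U_a$ is regular for all positive weights $a$.
\end{thm}

We argue by induction on $n$. By Proposition~\ref{prop:Descent}, it is enough to exhibit in each type a vector $\xi$ all of whose classes are good.

\subsection{Classical types}
In types $A_n$ and $C_n$, take $\xi=e_1$ in the usual coordinates, projected to $V$ in type $A_n$. The orbit graph is a directed cycle, so at every $w\in W$ there is exactly one rising pair and one falling pair. The part of $U_a$ that raises $h_\xi$ is then a weighted permutation of $W$, and the remaining part preserves $h_\xi$. Hence $U_a$ is regular, with no induction needed.

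In type $B_n$ ($n\geq3$), the gradients are $-e_1-e_2$, the $e_i-e_{i+1}$, and $e_n$. For $\xi=e_1$, the system $\Phi'$ has type $B_{n-1}$ and the classes are
$$\{\pm e_1\},\ \{-e_2\},\ \dots,\ \{-e_n\},\ \{e_n\},\ \dots,\ \{e_2\}.$$
The first is a zigzag and the others are triangular. In type $D_n$ ($n\geq4$), the gradient $e_n$ is replaced by $e_{n-1}+e_n$ and $\Phi'$ has type $D_{n-1}$. The classes $\{-e_n\}$ and $\{e_n\}$ are replaced by a second zigzag $\{\pm e_n\}$.

\subsection{Types $G_2$ and $F_4$}
In type $G_2$, let the gradients have arguments $0^\circ$, $150^\circ$ and $270^\circ$, and let $\xi$ have argument $0^\circ$. Then $\Phi'$ has type $A_1$. The classes are $\{0^\circ\}$, $\{120^\circ\}$, $\{60^\circ,240^\circ\}$, $\{300^\circ\}$ and $\{180^\circ\}$, and the third is a zigzag.

In type $F_4$, take $\gamma_0=-e_1-e_2$, $\gamma_1=e_2-e_3$, $\gamma_2=e_3-e_4$, $\gamma_3=e_4$ and $\gamma_4=\frac12(e_1-e_2-e_3-e_4)$. For $\xi=e_1$, the system $\Phi'$ has type $B_3$ and $O$ consists of the short roots. We write $\frac12(\pm1,\pm1,\pm1,\pm1)$ as a sequence of signs, and give the outgoing labels as subscripts:
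$$\begin{array}{ll}
O_0:\ (e_4)_{24},\ ({+}{-}{-}{-})_3 & O_6:\ ({-}{-}{+}{-})_{13},\ ({+}{+}{+}{+})_{04}\\
O_1:\ (e_3)_{14},\ ({+}{-}{-}{+})_2 & O_7:\ ({-}{+}{-}{-})_3,\ ({-}{-}{+}{+})_{14},\ (e_1)_0\\
O_2:\ (e_2)_{04},\ ({+}{-}{+}{-})_{13} & O_8:\ ({-}{+}{-}{+})_{24},\ (-e_2)_1\\
O_3:\ (-e_1)_4,\ ({+}{+}{-}{-})_{03},\ ({+}{-}{+}{+})_1\quad & O_9:\ ({-}{+}{+}{-})_{34},\ (-e_3)_2\\
O_4:\ ({-}{-}{-}{-})_3,\ ({+}{+}{-}{+})_{02} & O_{10}:\ ({-}{+}{+}{+})_4,\ (-e_4)_3\\
O_5:\ ({-}{-}{-}{+})_2,\ ({+}{+}{+}{-})_{03} &
\end{array}$$
The classes $O_3$ and $O_7$ are zigzags and the others are triangular.

\subsection{Types $E_6$ and $E_7$}\label{sse:Pairs}
Let $m=3$ in type $E_6$ and $m=4$ in type $E_7$. The Coxeter graph of $W$ consists of a path $1,\dots,2m-1$, a node $*$ joined to $m$ and, if $m=3$, a node $0$ joined to $*$. For $1\le p<q\le2m$, let $pq$ denote the vector defined, with roots of squared length $2$, by
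$$(pq,\gamma_i)=[i\in\{p,q\}]-[i+1\in\{p,q\}],\qquad(pq,\gamma_*)=1-[p\le m]-[q\le m],$$
and $(pq,\gamma_0)=0$ if $m=3$. Here $[P]$ is $1$ if $P$ holds and $0$ otherwise. The generator $i$ acts on these symbols as the transposition $(i,i+1)$. Thus an arrow labelled $i$ lowers an entry from $i+1$ to $i$. We let $O$ be the orbit of these vectors, which is minuscule.

In type $E_6$, the system $\Phi'$ has type $D_5$. Let $\rho$ be the rotation of the Coxeter graph that sends $1$ to $0$. It sends $36$ to $23$ and $45$ to $14$. There are twelve classes, given by $O_{j+4}=\rho O_j$ and
$$O_{-2}=\{36,45\},\quad O_{-1}=\{26,35\},\quad O_0=\{16,25,34\},\quad O_1=\{15,24\}.$$
The class $O_0$ is a zigzag, and $O_{-2}$, $O_{-1}$ and $O_1$ are triangular.

In type $E_7$, the system $\Phi'$ has type $E_6$. Denote by a prime the symmetry $i\mapsto8-i$ of the Coxeter graph. The arrows labelled $*$ are
$$34\to78',\quad24\to68',\quad14\to67',\quad23\to58',\quad13\to57',\quad12\to56'$$
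and their images under this symmetry. There are eighteen classes, given by $O_{j+9}=O_j'$ and
$$\begin{array}{lll}
O_0=\{18,27,36,45\},&O_1=\{17,26,35\},&O_2=\{16,25,34\},\\
O_3=\{15,24,78'\},&O_4=\{14,23,68'\},&O_5=\{13,58',67'\},\\
O_6=\{12,48',57'\},&O_7=\{38',47',56'\},&O_8=\{28',37',46'\}.
\end{array}$$
The class $O_0$ is a zigzag. The arrows from $O_4$ to $O_5$ form a hexagon, so the determinant of $\bar E$ there is, up to sign, a sum of two positive monomials. The other displayed classes are triangular. This completes the proof of Theorem~\ref{thm:Reg}.

\section{Type $\tilde E_8$ and quadratic operators}\label{se:E8}

The following theorem, together with Proposition~\ref{prop:Top}, Theorem~\ref{thm:Reg} and (R1), completes the proofs of Theorems~\ref{thm:Main1} and~\ref{thm:Main2}.

\begin{thm}\label{thm:E8}
In type $\tilde E_8$, the operator $\sum_su_s$ is regular.
\end{thm}

We descend successively to the types $\tilde E_7$, $\tilde E_6$ and $\tilde D_5$. After the first step we deal with \emph{quadratic operators}
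$$Z=\sum_{s\neq t}z(s,t)\,u_tu_s.$$
We write $c(s,t)=z(s,t)+z(t,s)$. If $s$ and $t$ commute, then $Z$ involves $z(s,t)$ and $z(t,s)$ only through $c(s,t)$.

\subsection{From $\tilde E_8$ to $\tilde E_7$}
Let $\xi$ be a root, so that $O=\Phi$ and $\Phi'$ has type $E_7$. For $1\le j\le29$, let $O_j$ be the set of roots whose usual height is congruent to $j$ modulo $30$. Then $O_1=\{\gamma_s\}$ and $O_{29}=\{-\gamma_s\}$. The only arrows leaving $O_{29}$ are the arrows $-\gamma_s\to\gamma_s$. Every other arrow has the form $v\to v+\gamma_s$ with $(v,\gamma_s)=-1$. So the $O_j$ are classes, indexed modulo $29$, and $O_{29}$ is triangular.

The number of roots of height $j$ is the number of exponents that are at least $j$~\cite{Ko59}. Hence $|O_j|=9$ if $j$ is an exponent, and $|O_j|=8$ otherwise.

\begin{lem}\label{lem:E8good}
The classes $O_2,\dots,O_{28}$ are good.
\end{lem}
\begin{proof}
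If two arrows with head $v$ have noncommuting labels $s$ and $t$, then $(v,\gamma_s+\gamma_t)=2$, so $v=\gamma_s+\gamma_t\in O_2$. Similarly, two such arrows with a common tail start in $O_{28}$. So $O_j$ is square for $2\le j\le28$.

We now rescale, as one does for Kostant's cyclic element~\cite{Ko59}. Choose a linear form $\psi$ and a constant $b>0$ such that $be^{\psi(\gamma_s)}a_s=\sqrt{m_s}$ for all $s$. This is possible because there is a single relation among the $\gamma_s$, and its coefficients are positive. Let $D$ multiply each vertex $v$ by $e^{\psi(v)}$. The operator $B=bD\bar ED^{-1}$ gives weight $\sqrt{m_s}$ to each arrow labelled $s$ that does not leave $O_{29}$.

On $\R[O_j]$ we have $B^TB=BB^T$. Indeed, the off-diagonal entries agree because $O_j$ is square, and the diagonal entries at $v$ differ by $\sum_sm_s(v,\gamma_s)=0$. It follows that $B$ and $B^T$ have the same kernel on $\R[O_j]$, and that $B$ has the same rank on $\R[O_{j-1}]$ as on $\R[O_j]$. On $\R[O_1]$ this rank is $8$, since the matrix is a weighted incidence matrix of a tree with nine vertices. So the kernel on $\R[O_j]$ has dimension at most one. If it is spanned by $\kappa_0\neq0$, take $\kappa=D^{-1}\kappa_0$ and $\kappa^*=D\kappa_0$.
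\end{proof}

Take all weights equal to $1$, and suppose that $U_af=0$ with $f\neq0$. By Lemma~\ref{lem:E8good}, Proposition~\ref{prop:Descent} and Theorem~\ref{thm:Reg}, the top class of $f$ is $O_1$. Number the Coxeter graph as a path $0,\dots,7$ with a node $8$ joined to $5$, and write $s_i$ for the generator at node $i$. Let $k$ be the largest height of $f$. Then $X_k=\{y_0,\dots,y_8\}$, where $\mu(y_i)=\gamma_i$ and $y_j=y_is_js_i$ for adjacent nodes $i,j$. Moreover
$$f_k=\sum_i\epsilon_i\,g\otimes y_i,$$
where $g\neq0$ and $\epsilon$ is a colouring of the tree by alternating signs.

The elements of $X_{k-1}$ are the $y_is_i$, and the same labels represent the same $r\in S'$ at $y_i$ and at $y_is_i$. Let $N_i$ be the sum of the $u'_r$ over those $r$. The equation $U_af=0$ at height $k$ gives
$$f_{k-1}=-\sum_i\epsilon_iN_ig\otimes y_is_i.$$
Pair the equation at height $k-1$ with $\sum\epsilon_iy_is_i$. Each element of $X_{k-2}$ rises exactly to $y_is_i$ and $y_js_j$ for two adjacent nodes $i,j$, so $f_{k-2}$ disappears. We obtain $Zg=0$, where $Z=\sum_iN_i^2$.

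To compute $Z$ we use two rules. First, $y_i\alpha_l=y_j\alpha_l$ if $i,j$ are adjacent and $l$ is joined to neither. Second, $y_i\alpha_l=y_l\alpha_i$ if $i,j,l$ is a path. With $S'$ numbered as in \S\ref{sse:Pairs}, these rules give the label that represents $r$ at $y_i$:
$$\begin{array}{c|ccccccccc}
r&y_0&y_1&y_2&y_3&y_4&y_5&y_6&y_7&y_8\\\hline
1&2&\cdot&0&0&0&0&0&0&0\\
2&3&3&\cdot&1&1&1&1&1&1\\
3&4&4&4&\cdot&2&2&2&2&2\\
4&5&5&5&5&\cdot&3&3&3&3\\
5&6&6&6&6&6&\cdot&4&4&\cdot\\
6&7&7&7&7&7&7&\cdot&5&7\\
7&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&8&8&6\\
{*}&8&8&8&8&8&\cdot&\cdot&\cdot&4
\end{array}$$
The coefficient $z(r,r')$ of $Z$ is the number of columns in which both $r$ and $r'$ are represented. It is symmetric, and for distinct $i,j\in\{1,2,3,4\}$ we have
\begin{equation}\label{eq:z7}
\begin{gathered}
z(i,j)=z(i,6)=7,\quad z(i,5)=z(5,6)=z(6,*)=6,\quad z(i,*)=z(5,*)=5,\\
z(i,7)=3,\quad z(5,7)=z(6,7)=2,\quad z(7,*)=1.
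\end{gathered}
\end{equation}
It remains to show that this quadratic operator of type $\tilde E_7$ is regular.

\subsection{Descent for quadratic operators}\label{sse:Quad}
Return to the setting of \S\ref{sse:Pairs}, with $m=3$ or $m=4$. By~\eqref{eq:split}, a quadratic operator splits as $Z=Z_0+Z_1+Z_2$, where $Z_i$ raises the height by $i$. The part $Z_2$ acts on the factor $\R[X]$ only. Its entries are the sums of the $z(s,t)$ over the paths of two arrows, labelled $s$ and then $t$. If $Zf=0$ and $f\neq0$, then $Z_2$ is not injective on the top class of $f$.

Suppose that $\mu(X_k)\subseteq O_0$. Moving along the zigzag shows that $X_{k-1}$, $X_k$ and $X_{k+1}$ are identified with $O_{-1}$, $O_0$ and $O_1$. Let $x_0\in X_k$ correspond to the pair $\{m,m+1\}$. The element corresponding to $pq$ is $x_0\sigma$, where $\sigma\in\mathfrak S_m\times\mathfrak S_m$ sends $p,q$ to $m,m+1$ and is increasing on the other entries. So we may name the elements of $S'$ in such a way that, at $pq$:
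\begin{itemize}
\item a label $i$ with $i,i+1\notin\{p,q\}$ represents $i-[p<i]-[q<i]$;
\item the label $*$ represents $*$, and, if $m=3$, the label $0$ represents $0$;
\item the label $m$ represents a generator $\infty$ if $\{p,q\}=\{m,m+1\}$.
\end{itemize}
The Coxeter graph of $W'$ consists of the path $1,\dots,2m-3$, the node $*$ joined to $m-1$, and the nodes $\infty$ and (if $m=3$) $0$ joined to $*$.

Write $r_x$ for the label that represents $r$ at $x$. In the formulas below, a term is omitted when such a label does not exist. Then $Z_1=\sum_ru'_r\otimes Y_r$, where the entry of $Y_r$ for an arrow $x\xrightarrow{s}y$ is $z(r_x,s)+z(s,r_y)$.

\begin{lem}\label{lem:Quad}
Assume that $M=Z_2:\R[X_{k-1}]\to\R[X_{k+1}]$ is invertible, and that the kernels of $Z_2$ and $Z_2^T$ on $\R[X_k]$ are lines spanned by $\kappa$ and $\kappa^*$, with $\kappa(x_0)\kappa^*(x_0)=1$. If $Zf=0$ for some $f\neq0$ of largest height $k$, then the quadratic operator $Z'$ on $\R[W']$ with coefficients
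\begin{equation}\label{eq:zprime}
z'(r,r')=\sum_{x\in X_k}\kappa(x)\kappa^*(x)\,z(r_x,r'_x)-\langle Y_{r'}^T\kappa^*,\,M^{-1}Y_r\kappa\rangle
\end{equation}
is not regular.
\end{lem}
\begin{proof}
The equation at height $k+2$ gives $f_k=g\otimes\kappa$ with $g\neq0$. The equation at height $k+1$ gives $f_{k-1}=-\sum_ru'_rg\otimes M^{-1}Y_r\kappa$. Pairing the equation at height $k$ with $\kappa^*$ removes $Z_2f_{k-2}$ and leaves $Z'g=0$.
\end{proof}

\subsection{From $\tilde E_7$ to $\tilde E_6$}
Let $Z$ be given by~\eqref{eq:z7}. We have $-O_j=O_{9-j}$ and $z$ is symmetric, so the matrix of $Z_2$ on $O_j$ is the transpose of its matrix on $O_{7-j}$. Its determinants on some of the classes are, up to sign,
$$\begin{array}{c|ccccccc}
j&1&2&3&10&11&12&-1\\\hline
\det&180&210&490&245&294&168&588
\end{array}$$
Moreover $Z_2$ is triangular of rank $3$ on $O_{-2}$ and on $O_0$. So $Z_2$ is injective on all classes except $O_0$ and $O_9$.

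Consider first $O_0$, and order the vertices of each class as in \S\ref{sse:Pairs}. We have
$$M=\begin{pmatrix}6&7&0\\2&14&7\\0&6&12\end{pmatrix},\qquad\kappa=(49,-14,14,-12),\qquad588\,\kappa^*=(24,-42,42,-49).$$
Rename the generator $\infty$ as $0$, so that $S'$ is numbered as in \S\ref{sse:Pairs}. The vectors that enter~\eqref{eq:zprime} are:
$$\begin{array}{c|cc}
r&M^{-1}Y_r\kappa&588\,Y_r^T\kappa^*\\\hline
1&(28,4,-2)&(168,294,0)\\
2&(28,-10,-2)&(84,-294,-294)\\
3&(28,-10,12)&(84,0,294)\\
4&(11,-38/7,-30/7)&(120,-252,-294)\\
5&(35/3,4,-10/3)&(252,84,56)\\
{*}&(-10/3,-22/7,68/21)&(156,84,-70)\\
0&(-7,6,-10)&(0,0,-294)
\end{array}$$
For adjacent nodes we obtain
$$\begin{array}{c|cccccc}
r,r'&1,2&2,3&3,4&4,5&3,*&*,0\\\hline
z'(r,r')&18&18&14&513/49&108/7&139/21\\
z'(r',r)&18&18&130/7&35/3&132/7&101/21
\end{array}$$
For nonadjacent nodes, with $i\in\{1,2,3\}$, we obtain
\begin{gather*}
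c'(1,3)=36,\quad c'(i,4)=\tfrac{228}7,\quad c'(i,5)=\tfrac{156}7,\quad c'(i,*)=\tfrac{240}7,\quad c'(i,0)=12,\\
c'(4,*)=\tfrac{5924}{147},\quad c'(5,*)=\tfrac{11248}{441},\quad c'(4,0)=\tfrac{76}7,\quad c'(5,0)=\tfrac{52}7.
\end{gather*}

The case of $O_9=-O_0$ is turned into the previous one by replacing $\xi$ with $-\xi$. As $z$ is symmetric, this transposes $M$ and the $Y_r$ and exchanges $\kappa$ with $\kappa^*$. So it reverses the monomials of $Z'$. By Lemma~\ref{lem:Quad} and (R2), it remains to show that $Z'$ is regular.

\subsection{From $\tilde E_6$ to $\tilde D_5$}
Up to the rotation $\rho$, the only classes are $O_{-2},O_{-1},O_0,O_1$. We may therefore restrict attention to these four classes, provided that we treat the three operators obtained from $Z'$ by rotation. These are the operators in which the nodes $(1,2,3,4,5,*,0)$ play the roles of the nodes
$$\text{I}:(1,2,3,4,5,*,0),\qquad\text{II}:(5,4,3,*,0,2,1),\qquad\text{III}:(0,*,3,2,1,4,5)$$
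of $Z'$. Let $z$ denote the coefficients of any one of them. Its part of degree two is triangular and injective on $O_{-2}$ and $O_1$. On $O_{-1}$ its matrix is
$$M=\begin{pmatrix}c(1,5)&z(2,1)\\z(5,4)&c(2,4)\end{pmatrix},$$
whose determinant exceeds $249$ in all three cases. On $O_0=\{16,25,34\}$, the vectors $\kappa$ and $\kappa^*$ have last coordinate $1$ and are determined by
\begin{align*}
z(4,3)\kappa_{25}+z(2,3)&=0,&z(5,4)\kappa_{16}+c(1,4)\kappa_{25}+z(2,1)&=0,\\
z(3,2)\kappa^*_{25}+z(3,4)&=0,&z(2,1)\kappa^*_{16}+c(2,5)\kappa^*_{25}+z(5,4)&=0.
\end{align*}
So Lemma~\ref{lem:Quad} applies. It produces three quadratic operators of type $\tilde D_5$, with the leaves $1,3$ joined to $2$ and the leaves $0,\infty$ joined to $*$. Their coefficients $z''$ are rational numbers given by~\eqref{eq:zprime}. The ones we need are listed here to within $0.01$.
$$\begin{array}{c|rrr|c|rrr}
&\text{I}&\text{II}&\text{III}&&\text{I}&\text{II}&\text{III}\\\hline
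z''(1,2)&14.24&31.23&17.87&z''(*,0)&14.11&69.65&36.67\\
z''(2,1)&14.24&14.51&16.07&z''(\infty,*)&-0.85&19.85&22.48\\
z''(3,2)&12.36&27.75&26.39&z''(*,\infty)&21.19&23.99&13.34\\
z''(2,3)&9.34&6.55&26.39&c''(1,0)&14.24&68.73&35.69\\
z''(2,*)&21.66&49.80&22.58&c''(0,3)&10.85&54.41&49.02\\
z''(*,2)&19.01&45.66&49.06&c''(3,\infty)&10.85&20.11&26.39\\
z''(0,*)&6.23&69.65&40.21&c''(\infty,1)&14.24&22.99&16.97
\end{array}$$

\subsection{Proof of Theorem~\ref{thm:E8}}
It remains to show that these three operators are regular. We use a half-spin orbit, for which $\Phi'$ has type $A_4$. Write $(I\,|\,J)$ for the vector whose scalar product with $\gamma_s$ is $1$ for $s\in I$, $-1$ for $s\in J$, and $0$ otherwise. Let $\tau$ be the symmetry $1\mapsto0\mapsto3\mapsto\infty\mapsto1$, $2\leftrightarrow*$ of the Coxeter graph. There are eight classes, given by $O_{j+2}=\tau O_j$ and
$$O_0=\{(1\,|\,\infty),\ (2,\infty\,|\,1,*)\},\qquad O_1=\{(1,\infty\,|\,*),\ (*\,|\,1,0)\}.$$
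Up to sign, the determinants of the part of degree two on $O_0$ and $O_1$ are
$$z''(\infty,*)\,z''(*,0)\qquad\text{and}\qquad z''(1,2)\,z''(*,0)-z''(*,2)\,c''(1,0).$$
The determinants on the other classes are obtained by applying $\tau$. Those of the first kind are nonzero, since no entry of the table vanishes. For those of the second kind, the ratio of the first product to the second is, to within $0.01$:
$$\begin{array}{c|rrrr}
&O_1&O_3&O_5&O_7\\\hline
\text{I}&0.74&0.25&1.27&-0.04\\
\text{II}&0.69&0.17&0.73&0.25\\
\text{III}&0.37&0.96&0.27&0.94
\end{array}$$
None of these ratios equals $1$. So the part of degree two is injective on every class, and the three operators are regular. Hence $Z'$ is regular, and so is the operator $Z$ defined by~\eqref{eq:z7}. This contradicts the relation $Zg=0$ found in \S5.1, and proves Theorem~\ref{thm:E8}.\qed

\end{document}
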